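\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[hidelinks]{hyperref}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\mem}{\operatorname{mem}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Step}{\textnormal{\textsc{Step}}\xspace}
\newcommand{\Run}{\textnormal{\textsc{Run}}\xspace}
\newcommand{\Out}{\textnormal{\textsc{Output}}\xspace}
\newcommand{\Absorb}{\textnormal{\textsc{Absorb}}\xspace}
\newcommand{\Build}{\textnormal{\textsc{Build}}\xspace}
\newcommand{\Update}{\textnormal{\textsc{Update}}\xspace}

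\title{A Black-Box Reduction from Fully Dynamic\\ to Streaming Submodular Maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fully dynamic algorithms for submodular maximization have so far been obtained by reworking one streaming algorithm at a time. We show that this can be done automatically. Every deterministic single-pass algorithm that stores $m$ elements in $s\ge m$ bits of memory yields a randomized fully dynamic algorithm with exactly the same approximation ratio. With high probability against an oblivious adversary, every insertion and every deletion costs $\tilde O(ms)$ steps of the streaming algorithm. The reduction applies to monotone objectives under matroids, matroid intersections, matchoids and $p$-systems, and to any other subset selection problem whose streaming algorithm tolerates repeated elements.
\end{abstract}

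\section{Introduction}

Many tasks in machine learning and data mining ask for a small subset of a large collection under an objective with diminishing returns. Document summarization \cite{LB11} and influence maximization \cite{KKT03} are standard examples. Formally, one is given a monotone submodular function $f$ on a ground set $V$ and a family $\cI$ of feasible sets of size at most $k$, and looks for a feasible set of large value.

When the collection changes over time, two models are in common use. In the \emph{single-pass streaming} model, elements only arrive, and the scarce resource is memory. Here a $(2+\eps)$-approximation is known for a cardinality constraint \cite{BMKK14}. For a matroid, the swapping algorithm gives a $4$-approximation \cite{CK15}. This was improved to $3.147$ \cite{FLNSZ22}, which is nearly optimal for memory close to linear in $k$ \cite{HMM26}. There is also a large literature on richer constraints \cite{CGQ15,GJS21,HKFK20}.

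In the \emph{fully dynamic} model, elements also leave, and the scarce resource is the time per update. For a cardinality constraint the ratio $2+\eps$ is again achievable \cite{LMNTZ20,Mon20,BBGHJM23}, and it is optimal for subpolynomial update time \cite{CP22}. For matroids, D\"utting, Fusco, Lattanzi, Norouzi-Fard and Zadimoghaddam \cite{DFLNZ23} built a data structure that simulates the swapping algorithm. It maintains a $(4+\eps)$-approximation in $\tilde O(k^2)$ amortized time.\footnote{The notation $\tilde O$ suppresses powers of $\log n$, where $n$ is the number of updates.} Banihashem et al.\ reached the same ratio in $\tilde O(k)$ time \cite{BBGHJM24}, and recently in polylogarithmic time \cite{BGHJM26}.

Each of these dynamic algorithms starts from a particular streaming algorithm and recovers its ratio with a data structure tailored to it. This raises a general question: \emph{can whatever is achievable in one pass with little memory also be maintained quickly under insertions and deletions?}

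\paragraph{Our contribution.} We show that the answer is yes for every deterministic streaming algorithm. If the algorithm stores $m$ elements and uses $s$ bits, we turn it into a fully dynamic algorithm with the same ratio that, with high probability, performs
\[
O\big(m(s+m\log n)\log^3 n\big)
\]
steps of the streaming algorithm on \emph{every} update (Theorem~\ref{thm:main}). The reduction only runs the given algorithm, saves and restores its state, and reads which elements it stores. It also covers algorithms whose individual steps are randomized and succeed with high probability, such as those that estimate a multilinear extension by sampling.

Thus every present or future streaming algorithm of this kind is also a dynamic algorithm, and every dynamic lower bound is a lower bound for such algorithms. Applied to the swapping algorithm, the theorem recovers the $\tilde O(k^2)$ bound of \cite{DFLNZ23}, now for each update rather than on average. With $\poly(k,\log n)$ update time it gives the ratios $3.147$ for a matroid, $3+2\sqrt2+\eps$ for the intersection of two matroids, $O(p\log p)$ for $p$-extendible systems, and $O(p^2\log p)$ for $p$-systems (Corollary~\ref{cor:applications}).

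Three features of the theorem are unavoidable (Appendix~\ref{app:limits}). It fails for two-pass algorithms, the reduction has to be randomized, and a black-box simulation needs overhead polynomial in $m$. In particular, our result does not subsume the polylogarithmic update time that \cite{BGHJM26} obtain for the ratio $4+\eps$.

\paragraph{Technical challenges.} The existing data structures rely on two properties of the algorithms they simulate. A rejected element leaves the state untouched, and only few elements are ever accepted. One can then discard all rejected elements and accept a random one among the rest, so that a given deletion rarely hits the memory.

A general streaming algorithm has neither property. It may buffer every arrival and decide later what to keep. It may record information about the elements it drops and use that information in later decisions. It may also retain exactly the elements that are deleted next. Shuffling the input does not prevent this: an algorithm that keeps the heaviest element does so in every order.

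\paragraph{Our techniques.} We give the streaming algorithm an input designed to control what it retains. From a large pool of elements we draw a sample $R$ of size $\tilde O(s+m)$. To feed an element $e$ of the pool, we hide it at a random position among $O(m)$ \emph{decoys} drawn from $R$. If $e$ is still stored at the end of this window, we rewind. Otherwise, $e$ has become part of the stream at no cost in robustness, since its later deletion can be ignored.

The same small set $R$ supplies the decoys for the entire pool, so the algorithm may see each decoy many times. Still, $s$ bits are too few to recognize the members of $R$. A union bound over all states shows that a random pool element is retained hardly more often than a decoy, and most decoys in a window must be dropped for lack of space. We can therefore feed most of the pool while only members of $R$ enter the memory. As $R$ is small and random, it survives many deletions. We apply this procedure at logarithmically many scales.

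\paragraph{Additional related works.} The view of a dynamic algorithm as a streaming algorithm run on a reordered stream that may contain deleted elements is taken from \cite{DFLNZ23}. Levels of geometrically decreasing size, protected by random sampling, appear there, in \cite{LMNTZ20,Mon20}, and earlier in computational geometry \cite{Chan09,ChanP14}. Sampling and filtering go back at least to Clarkson \cite{Clarkson95}, and rebuilding in the background to Overmars and van Leeuwen \cite{OvL81}. That a bounded memory cannot exploit a larger random sample is a familiar principle in pseudorandomness \cite{NZ96} and adaptive data analysis \cite{DFHPRR15}. The new ingredient here is the use of recycled decoys and rewinding to control the memory of an arbitrary algorithm.

The earlier general reductions that we know of need further assumptions. They require a decomposable problem \cite{BS80}, a known order of deletions \cite{PR23}, or predictions of the updates \cite{LS24}. Mirzasoleiman, Karbasi and Krause \cite{MKK17} make a streaming algorithm robust to $d$ deletions in a black-box way, but their overhead is linear in $d$.

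\section{Preliminaries}
\label{sec:prel}

An instance consists of a finite ground set $V$, a function $f:2^V\to\mathbb R_{\ge0}$ and a family $\cI\subseteq 2^V$ of feasible sets with $\emptyset\in\cI$. Both $f$ and $\cI$ are given by oracles. We write $A+e$ for $A\cup\{e\}$, $A-e$ for $A\setminus\{e\}$, and $f(e\mid A)$ for $f(A+e)-f(A)$. For $X\subseteq V$ let
\[
\OPT(X)=\max\{f(A): A\subseteq X,\ A\in\cI\}.
\]
The function $f$ is \emph{monotone submodular} if $f(e\mid A)\ge f(e\mid B)\ge0$ whenever $A\subseteq B$; in that case we assume $f(\emptyset)=0$. The reduction itself assumes nothing about $f$ or $\cI$. We use a sequence in place of the set of its entries when convenient, and logarithms are to base $2$.

\paragraph{Fully dynamic model.} An oblivious adversary fixes an instance and a sequence of $n$ operations, each inserting or deleting one element. Let $V_t$ be the set of elements present after operation $t$, with $V_t=\emptyset$ for $t\le0$. An $\alpha$-approximation returns, after each operation $t$, a feasible subset of $V_t$ of value at least $\OPT(V_t)/\alpha$. As in \cite{DFLNZ23}, running time is the number of oracle calls, and a call may involve any elements inserted so far.

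\paragraph{Streaming algorithms.} On each instance, an \emph{$(m,s)$-streaming algorithm} has a set $\Sigma$ of at most $2^s$ states, an initial state $\sigma_0$, and a procedure \Step that maps a state and an element to a state. \Step may call the oracles and toss fresh coins. Each state $\sigma$ lists a set $\mem(\sigma)$ of at most $m$ \emph{stored} elements, and
\begin{equation}\label{eq:mem}
\mem(\sigma_0)=\emptyset,\qquad \mem(\Step(\sigma,e))\subseteq\mem(\sigma)+e .
\end{equation}
The rest of the state is arbitrary and may describe elements that are not stored. We write $\Run(\sigma,\pi)$ for the result of feeding a sequence $\pi$ to the algorithm from state $\sigma$. A state obtained in this way from $\sigma_0$ is \emph{reached on $\pi$}.

The algorithm is an \emph{$\alpha$-approximation} if it has a procedure \Out with the following property. Whenever $\sigma$ is reached on a sequence $\pi$ of length at most $12n^2$, the set $\Out(\sigma)$ is a feasible subset of $\mem(\sigma)$ of value at least $\OPT(\pi)/\alpha$. Here $\pi$ may contain repetitions. Lemma~\ref{lem:copies} shows that this is no restriction for monotone submodular maximization under the usual constraints.

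More generally, it is an $\alpha$-approximation \emph{with local error $\delta$} if each call of \Step or \Out, on any arguments, errs with probability at most $\delta$, and the guarantee holds whenever none of the calls leading to the answer erred. A deterministic algorithm has $\delta=0$.

\paragraph{Concentration.} We use the following inequality of Hoeffding \cite{Hoeffding63}. If $r$ values are drawn uniformly, with or without replacement, from a finite population in $[0,1]$ with mean $\mu$, then their average is at most $\mu-\lambda$ with probability at most $\exp(-2r\lambda^2)$.

\section{The Algorithm}
\label{sec:algorithm}

Fix an $(m,s)$-streaming algorithm, with $m$ and $s$ positive integers, and an integer constant $c\ge1$. We say that a state $\sigma$ \emph{represents} a set $X$ if it is reached on a sequence $\pi$ of length at most $12n^2$ with
\[
\mem(\sigma)\subseteq X\subseteq\pi .
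\]
After each operation $t$, our data structure produces a state that represents $V_t$.

We assume that $n\ge2$ is known and is a power of $2$. We also assume $m,s\le n$, since otherwise recomputing from scratch already meets our time bound. The parameters are
\[
L=\log n,\qquad w=12m,\qquad r=288\big(s+(w+3)L\big),\qquad B=8rL,\qquad b_\ell=2^\ell B .
\]
Here $w$ is the length of a window, $r$ is the number of decoys, and $b_\ell$ is the capacity of level $\ell$.

\paragraph{\Absorb.} The main routine receives a state $\sigma$, a capacity $b\ge B$ and a pool $P$ of at most $3b$ elements. It tries to feed all but $b$ of them to the streaming algorithm, and returns the new state together with the remainder $Q$. We call an iteration of its loop a \emph{trial}. The trial is \emph{accepted} if the test in line~\ref{line:test} succeeds. A rejected trial changes neither $\sigma$ nor $Q$.

\begin{algorithm}[H]
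\caption{$\Absorb(\sigma,P,b)$}
\begin{algorithmic}[1]
\STATE $Q\gets P$
\STATE \textbf{if} $|Q|\le b$ \textbf{then return} $(\sigma,Q)$
\STATE Let $R$ be a uniformly random subset of $P$ of size $r$
\FOR{$8b$ iterations}
  \STATE Draw $e\in Q$, $i\in\{1,\dots,w\}$ and $x_1,\dots,x_w\in R$, uniformly and independently
  \STATE $\sigma'\gets\Run(\sigma,\ x_1\cdots x_{i-1}\,e\,x_{i+1}\cdots x_w)$
  \IF{$e\notin\mem(\sigma')$}\label{line:test}
    \STATE $\sigma\gets\sigma'$, \ $Q\gets Q-e$
  \ENDIF
  \STATE \textbf{if} $|Q|\le b$ \textbf{then return} $(\sigma,Q)$
\ENDFOR
\STATE \textbf{fail}
\end{algorithmic}
\end{algorithm}

\paragraph{Levels.} Arrange the operations $1,\dots,n$ as the leaves of a complete binary tree. A node $v$ at level $\ell\in\{0,\dots,L\}$ serves an interval of operations $a_v,\dots,a_v+2^\ell-1$. It is built ahead of time, from the elements present at its \emph{snapshot time}
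\[
\tau_v=a_v+1-2^\ell .
\]
The leaf of operation $t$ has snapshot time $t$. If $u$ is the parent of $v$, then $a_u\in\{a_v,\,a_v-2^\ell\}$, and hence
\begin{equation}\label{eq:gap}
2^\ell\le\tau_v-\tau_u\le2^{\ell+1}.
\end{equation}
Each node holds a state $\sigma_v$ and a set $Q_v$ of elements that it leaves to its descendants.

\paragraph{Initialization.} Every node with $\tau_v\le0$, including the root, has $\sigma_v=\sigma_0$ and $Q_v=\emptyset$. All other nodes are computed by \Build.

\begin{algorithm}[H]
\caption{$\Build(v)$, for a node $v$ at level $\ell$ with parent $u$}
\begin{algorithmic}[1]
\STATE \textbf{if} $u$ has failed \textbf{then fail}
\STATE $P_v\gets\big(Q_u\cup\{\text{elements inserted by operations }\tau_u+1,\dots,\tau_v\}\big)\cap V_{\tau_v}$
\IF{$\ell\ge1$}
  \STATE $(\sigma_v,Q_v)\gets\Absorb(\sigma_u,P_v,b_\ell)$, failing if this call fails
\ELSE
  \STATE $\sigma_v\gets\Run(\sigma_u,P_v)$ with $P_v$ in any order, \ $Q_v\gets\emptyset$
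\ENDIF
\end{algorithmic}
\end{algorithm}

\paragraph{Handling insertions and deletions.} The two kinds of operation are treated alike. For a node $v$ at level $\ell\ge1$, the work of $\Build(v)$ is spread evenly over the operations $\tau_v+1,\dots,\tau_v+2^{\ell-1}$. We maintain $(c+1)L$ independent copies of the tree and use any copy whose current leaf stores no deleted element.

\begin{algorithm}[H]
\caption{$\Update(t)$}
\begin{algorithmic}[1]
\FOR{each copy of the tree}
  \STATE Perform the work scheduled for operation $t$ on internal nodes
  \STATE Call \Build on the leaf of operation $t$
\ENDFOR
\IF{in some copy this leaf $v$ has not failed and $\mem(\sigma_v)\subseteq V_t$}
  \STATE \textbf{return} $\sigma_v$
\ENDIF
\STATE \textbf{return} $\Run(\sigma_0,V_t)$ \label{line:scratch}
\end{algorithmic}
\end{algorithm}

\begin{observation}\label{obs:defined}
Every node is finished before its children are started, and every pool at level $\ell$ satisfies $|P_v|\le3b_\ell$.
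\end{observation}
\begin{proof}
Let $v$ be at level $\ell$ with parent $u$. By \eqref{eq:gap}, the work on $u$ ends by operation $\tau_u+2^\ell\le\tau_v$. An internal node $v$ is started at operation $\tau_v+1$. A leaf is built at operation $\tau_v$, after the scheduled work. If $u$ has not failed, then $|Q_u|\le b_{\ell+1}$, so \eqref{eq:gap} gives $|P_v|\le2b_\ell+2^{\ell+1}\le3b_\ell$.
\end{proof}

\section{Approximation Guarantee}

The statements of this section hold for all outcomes of the random choices. For an internal node $v$, let $R_v$ be the set of decoys drawn in $\Build(v)$, with $R_v=\emptyset$ if none were drawn.

\begin{lemma}\label{lem:absorb}
Suppose that $\Absorb(\sigma,P,b)$ returns $(\sigma^*,Q)$. Then $\sigma^*$ is obtained from $\sigma$ by feeding a sequence of length $w\,|P\setminus Q|$ that contains $P\setminus Q$. Moreover, $\mem(\sigma^*)\subseteq\mem(\sigma)\cup R$.
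\end{lemma}
\begin{proof}
Take the concatenation of the windows of the accepted trials. Each such trial removes one element $e$ from $Q$, and $e$ occurs in its window. By \eqref{eq:mem}, the window can add only $e$ and members of $R$ to the memory. Acceptance rules out $e$.
\end{proof}

\begin{lemma}\label{lem:path}
Suppose that the leaf $v$ of operation $t$ has not failed. Then $\sigma_v$ is reached on a sequence of length at most $12n^2$ that contains $V_t$. Every element of $\mem(\sigma_v)$ lies in $V_t$ or in $R_u$ for some ancestor $u$ of $v$.
\end{lemma}
\begin{proof}
We show by induction down the path that for each of its nodes $y$, the state $\sigma_y$ is reached on a sequence $\pi_y$ with $V_{\tau_y}\subseteq\pi_y\cup Q_y$. If $\tau_y\le0$, take the empty sequence. Otherwise, let $u$ be the parent of $y$, and let $\pi_y$ be $\pi_u$ followed by the sequence that leads from $\sigma_u$ to $\sigma_y$. An element of $V_{\tau_y}$ was either present at time $\tau_u$ or inserted since, so it lies in $\pi_u\cup P_y$. By Lemma~\ref{lem:absorb}, or directly if $y$ is the leaf, $P_y\subseteq\pi_y\cup Q_y$. This completes the induction. At the leaf we have $\tau_v=t$ and $Q_v=\emptyset$, so $V_t\subseteq\pi_v$.

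Along the path, each insertion contributes a new element to at most one pool. Each accepted trial and each step at the leaf uses up one such contribution. Hence $\pi_v$ has length at most $wn\le12n^2$. The last assertion follows from Lemma~\ref{lem:absorb}, \eqref{eq:mem} and $P_v\subseteq V_t$.
\end{proof}

\begin{theorem}\label{thm:approx}
For every $t$, the state $\sigma$ returned by $\Update(t)$ represents $V_t$. If the streaming algorithm is an $\alpha$-approximation, then $\Out(\sigma)$ is a feasible subset of $V_t$ of value at least $\OPT(V_t)/\alpha$.
\end{theorem}
\begin{proof}
A state computed in line~\ref{line:scratch} represents $V_t$ by \eqref{eq:mem}. A state taken from a leaf does so by Lemma~\ref{lem:path} and the test in \Update. So $\sigma$ is reached on some $\pi\supseteq V_t$, and $\Out(\sigma)\subseteq\mem(\sigma)\subseteq V_t$. Its value is at least $\OPT(\pi)/\alpha\ge\OPT(V_t)/\alpha$.
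\end{proof}

\section{Running Time Analysis}

We have to show that line~\ref{line:scratch} of \Update is rarely reached. The main step is to prove that \Absorb is unlikely to fail, whatever the streaming algorithm does.

Fix the arguments of a call of \Absorb with $b<|P|\le3b$, and note that $|P|\le n$. For a state $\rho\in\Sigma$ and a sequence $z$ of fewer than $w$ elements of $P$, define
\[
g_{\rho,z}(x)=\Pr\big[x\in\mem(\Run(\rho,\,xz))\big]\qquad(x\in P),
\]
where the probability is over the coins of \Step. This is the chance that $x$, fed in state $\rho$, is still stored after $z$ has been fed too. For $X\subseteq P$, let $\bar g_{\rho,z}(X)$ be the average of $g_{\rho,z}$ over $X$. We call the set of decoys $R$ \emph{good} if
\[
\bar g_{\rho,z}(P)\le\bar g_{\rho,z}(R)+\frac1{24}\qquad\text{for all $\rho$ and $z$.}
\]

\begin{lemma}\label{lem:good}
The set $R$ is good with probability at least $1-\frac1{8L}$.
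\end{lemma}
\begin{proof}
The functions $g_{\rho,z}$ take values in $[0,1]$ and do not depend on $R$. There are at most $2^s\sum_{j<w}n^j\le2^{s+wL}$ of them. By Hoeffding's inequality, each violates the condition with probability at most $\exp(-r/288)\le2^{-s-(w+3)L}$. The union bound gives a total of at most $8^{-L}\le\frac1{8L}$.
\end{proof}

The states visited by \Absorb depend on $R$ in an uncontrolled way. This does no harm, because goodness is a statement about all states at once.

\begin{lemma}\label{lem:trial}
Let $R$ be good. For every state $\sigma\in\Sigma$ and every $Q\subseteq P$ with $|Q|>b$, a trial started from $(\sigma,Q)$ is accepted with probability at least $1/2$.
\end{lemma}
\begin{proof}
Draw $i$ and $x_1,\dots,x_w$ as in the trial, and let
\[
\rho=\Run(\sigma,\,x_1\cdots x_{i-1}),\qquad z=x_{i+1}\cdots x_w .
\]
The trial is rejected with probability $\mathbb E[\bar g_{\rho,z}(Q)]$. Since $g_{\rho,z}\ge0$, $|P|\le3|Q|$ and $R$ is good,
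\begin{equation}\label{eq:reject}
\mathbb E[\bar g_{\rho,z}(Q)]\le3\,\mathbb E[\bar g_{\rho,z}(P)]\le3\Big(\mathbb E[\bar g_{\rho,z}(R)]+\frac1{24}\Big).
\end{equation}

To bound the last expectation, consider the window that consists of decoys only. Conditioned on $i$, $\rho$ and $z$, the element $x_i$ is uniform in $R$. Therefore
\[
\mathbb E[\bar g_{\rho,z}(R)]=\Pr\big[x_i\in\mem(\Run(\sigma,\,x_1\cdots x_w))\big].
\]
The run on the right-hand side is independent of $i$. Let $D$ be the number of positions $j$ such that $x_j$ equals an earlier entry of the window. Then $\mathbb E[D]\le\binom w2/r$. The final memory holds at most $m$ elements, so at most $m+D$ positions carry an element that is stored at the end. As $i$ is uniform, $w=12m$ and $r\ge12w$,
\[
\mathbb E[\bar g_{\rho,z}(R)]\le\frac{m+\mathbb E[D]}{w}\le\frac mw+\frac w{2r}\le\frac1{12}+\frac1{24}.
\]
Substituting into \eqref{eq:reject} bounds the rejection probability by $3\cdot\frac16=\frac12$.
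\end{proof}

\begin{lemma}\label{lem:fail}
Every call of \Absorb fails with probability at most $\frac1{4L}$.
\end{lemma}
\begin{proof}
A call with $|P|\le b$ cannot fail. Otherwise, condition on a good $R$. Since $|P|\le3b$, failure requires that fewer than $2b$ of the $8b$ trials are accepted. By Lemma~\ref{lem:trial}, each trial is accepted with probability at least $1/2$, conditioned on all earlier ones. So the failure probability is at most that of seeing fewer than $2b$ heads in $8b$ fair coin tosses. By Hoeffding's inequality this is at most $\exp(-b)\le\frac1{8L}$. Adding the bound of Lemma~\ref{lem:good} completes the proof.
\end{proof}

We now account for the deletions.

\begin{lemma}\label{lem:copy}
Fix an operation $t$ and a copy of the tree. With probability at least $1/2$, the leaf $v$ of $t$ has not failed and $\mem(\sigma_v)\subseteq V_t$.
\end{lemma}
\begin{proof}
Let $u$ be an ancestor of $v$ at level $\ell\ge1$, and condition on all random choices made at the proper ancestors of $u$. If decoys are drawn at $u$, then $R_u$ is a uniform $r$-subset of a fixed pool $P_u\subseteq V_{\tau_u}$ with $|P_u|>b_\ell$. Since $t\le a_u+2^\ell-1$, we have $t-\tau_u<2^{\ell+1}$. So the operations $\tau_u+1,\dots,t$ delete fewer than $2^{\ell+1}$ elements, and these are fixed in advance. Hence
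\[
\Pr[R_u\not\subseteq V_t]\le\frac{2^{\ell+1}r}{b_\ell}=\frac1{4L}.
\]
By Lemma~\ref{lem:fail}, the call of \Absorb at $u$ fails with probability at most $\frac1{4L}$. The leaf has $L$ ancestors, so with probability at least $1/2$ none of these events occurs. Lemma~\ref{lem:path} then gives $\mem(\sigma_v)\subseteq V_t$.
\end{proof}

\begin{lemma}\label{lem:running}
With probability at least $1-n^{-c}$, every operation makes $O(m(s+m\log n)\log^3n)$ calls of \Step. The same bound holds for the expected number of calls in each operation.
\end{lemma}
\begin{proof}
Building a node at level $\ell\ge1$ takes at most $8b_\ell w$ calls. They are spread over $2^{\ell-1}$ operations, which gives $16Bw$ calls per operation. Snapshot times within a level are $2^\ell$ apart, so at most one node per level is under construction at any time. A leaf takes at most $3B$ calls by Observation~\ref{obs:defined}. Outside line~\ref{line:scratch}, an operation thus makes at most
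\[
(c+1)L\cdot(16BwL+3B)=O(mrL^3)=O\big(m(s+m\log n)\log^3n\big)
\]
calls.

By Lemma~\ref{lem:copy} and the independence of the copies, a given operation reaches line~\ref{line:scratch} with probability at most $2^{-(c+1)L}=n^{-c-1}$. That line makes at most $n$ calls. This proves the bound in expectation, and a union bound over the operations proves the first assertion.
\end{proof}

The reduction involves no heavy computation of its own. Between calls of \Step it only samples from lists, looks up insertion and deletion times, and copies and inspects states.

\section{Putting it Together}

Calling \Out on the state returned by \Update gives our main result.

\begin{theorem}\label{thm:main}
Suppose that an $(m,s)$-streaming algorithm is an $\alpha$-approximation, and that \Step and \Out run in time $T$ and $T'$, respectively. Then there is a fully dynamic $\alpha$-approximation in which, with probability at least $1-n^{-c}$ for any given constant $c$, every update takes time
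\[
O\big(T\cdot m(s+m\log n)\log^3n+T'\big).
\]
The same bound holds in expectation. The approximation guarantee holds after all updates with certainty, or with probability $1-O(n^4\delta)$ if the streaming algorithm has local error $\delta$.
\end{theorem}
\begin{proof}
Combine Theorem~\ref{thm:approx} and Lemma~\ref{lem:running}. Since $m,s\le n$, there are $O(n^4)$ calls of \Step and \Out in total, including those in rejected trials. With probability $1-O(n^4\delta)$ none of them errs, and then the proof of Theorem~\ref{thm:approx} applies unchanged.
\end{proof}

If $n$ is not known, one can restart with geometrically growing estimates of it, reinserting the present elements each time. This gives the same bound on the expected amortized update time.

Streaming algorithms are usually stated for streams of distinct elements. The next lemma shows that for monotone submodular objectives this makes no difference. Recall that a downward-closed family $\cI$ is a \emph{$p$-system} if, within every set, the sizes of the maximal feasible subsets differ by a factor of at most $p$. It is \emph{$p$-extendible} if, whenever $A\subseteq C\in\cI$ and $A+e\in\cI$, there is $Y\subseteq C\setminus A$ with $|Y|\le p$ and $(C\setminus Y)+e\in\cI$. A \emph{$p$-matchoid} requires independence in several matroids, with each element belonging to at least one and at most $p$ of their ground sets.

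\begin{lemma}\label{lem:copies}
Consider monotone submodular maximization under one of the following classes of constraints: cardinality constraints, matroids, intersections of $p$ matroids, $p$-matchoids, $p$-extendible systems, or $p$-systems. Suppose that an $(m,s)$-streaming algorithm guarantees ratio $\alpha$ on all streams of at most $N=12n^2$ distinct elements. Then there is an $(m,s+O(\log n))$-streaming algorithm that guarantees ratio $\alpha$ also with repetitions, with the same running times and local error.
\end{lemma}
\begin{proof}
Let $V'=V\times\{1,\dots,N\}$, let $\phi(e,j)=e$, and put $f'(A)=f(\phi(A))$. Then $f'((e,j)\mid A)=f(e\mid\phi(A))$, so $f'$ is monotone submodular.

We define a constraint on $V'$ in the same class. A cardinality constraint is kept as it is. For a $p$-system, call $A$ feasible if $\phi$ is injective on $A$ and $\phi(A)\in\cI$. A maximal feasible subset of $X\subseteq V'$ projects to a maximal feasible subset of $\phi(X)$ of the same size, so this is again a $p$-system. Matroids are the case $p=1$. For intersections and matchoids, apply the construction to each matroid. The construction also preserves $p$-extendibility. Indeed, if $C$ contains another copy of the element to be added, then that copy is not in $A$ and we remove it. Otherwise we use the property of $\cI$.

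In all cases $k$ is unchanged, and an oracle call for the new instance needs at most one call for the old one. We run the given algorithm on the new instance with a counter, feeding an element $e$ at position $j$ as $(e,j)$ and ignoring all input after position $N$. Stored sets and outputs are projected by $\phi$. A feasible set projects to a feasible set of equal value, and every feasible subset of the original stream lifts to a feasible subset of the new stream of equal value. So the ratio is preserved.
\end{proof}

For the applications we treat $p$ and $\eps$ as constants. We adopt the usual convention on word size: $f$ takes integer values bounded by $\poly(n)$, and each number kept by a streaming algorithm occupies $O(\log n)$ bits.

\begin{corollary}\label{cor:applications}
Monotone submodular maximization has fully dynamic algorithms with the following guarantees, which hold with high probability for all updates simultaneously:
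\begin{itemize}
\item[$(a)$] ratio $4$ for a matroid, in time $O(k^2\log k\log^4n)$;
\item[$(b)$] ratio $3.147$ for a matroid, in time $\poly(k,\log n)$;
\item[$(c)$] ratio $3+2\sqrt2+\eps$ for the intersection of two matroids of rank at most $k$, in time $\poly(k,\log n)$;
\item[$(d)$] ratios $4p$ for $p$-matchoids, $O(p\log p)$ for $p$-extendible systems and $O(p^2\log p)$ for $p$-systems, where $p\ge2$, in time $\poly(k,\log n)$.
\end{itemize}
\end{corollary}
\begin{proof}
We apply Lemma~\ref{lem:copies} and Theorem~\ref{thm:main} to known streaming algorithms. For $(a)$, the swapping algorithm of \cite{CK15} is a deterministic $4$-approximation that stores at most $k$ elements and their weights, so $s=O(k\log n)$. With the binary search of \cite{DFLNZ23}, a step takes $O(\log k)$ oracle calls. For $(b)$ we use the algorithm of \cite{FLNSZ22}, in the form verified in Appendix~\ref{app:matroid}. The ratio in $(c)$ is that of the deterministic single-pass algorithm of \cite{GJS21}. The ratios in $(d)$ are those of the deterministic single-pass algorithms of \cite{CGQ15} for matchoids and of \cite{HKFK20} for the other two classes. The algorithms for $(c)$ and $(d)$ use $\poly(k,\log n)$ words of memory and oracle calls per element.
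\end{proof}

\section{Conclusions and Future Directions}

We have shown that a single-pass algorithm with small memory can be made to handle arbitrary deletions with no loss in its approximation ratio. The cost is an overhead polynomial in its memory. When $s=\tilde O(m)$, our overhead is $\tilde O(m^2)$, while Appendix~\ref{app:limits} gives a lower bound of $\Omega(m/\log m)$. Which exponent is right?

Our theorem does not cover randomized streaming algorithms that are correct only on streams chosen independently of their coins, because rewinding makes the stream depend on those coins. It also assumes an oblivious adversary, since the output may reveal the decoys. We do not know whether either restriction can be removed by a general reduction. Finally, it would be interesting to find conditions under which the converse holds, so that the two models have provably equal approximation thresholds.

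\appendix

\section{The streaming algorithm for matroids}
\label{app:matroid}

The algorithm of \cite{FLNSZ22} evaluates the multilinear extension $F(x)=\mathbb E[f(X)]$, where $X$ contains each element $u$ independently with probability $x_u$. We give a discretized version and check that it fits the model of Section~\ref{sec:prel}. The algorithm and the idea of its analysis are theirs. By Lemma~\ref{lem:copies} we may assume that the stream has no repetitions. We discard elements that are dependent on their own.

Let $W=\poly(n)$ bound the values of $f$. Fix $\beta=1.146$, an integer $d\ge8$, and $\gamma=1+\beta/d\le\beta$. Let $\theta_i=\gamma^i\eps/k$ for $i=0,\dots,h$, where $h$ is the least index with $\theta_h\ge W$. The state consists of independent sets $A_0,\dots,A_h$ and an index $i(u)$ for each element $u$ in them. So we can take $m=k(h+1)$ and $s=O(m\log n)$. The state determines the vector
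\[
x_u=\sum_{i:\,u\in A_i}\frac{\theta_i}{d\,\theta_{i(u)}} .
\]
An element $u$ will only join sets $A_i$ with $i\le i(u)$, so $x_u\le\gamma/\beta\le1$.

When $u$ arrives, let $\omega_u=\partial_uF(x)$. We compute an estimate $\tilde\omega_u\in[\omega_u-\eps f(\{u\})/m,\ \omega_u]$. By Hoeffding's inequality, $O(m^2\eps^{-2}\log(1/\delta))$ samples achieve this with error probability $\delta$. If $\tilde\omega_u<\theta_0$, we discard $u$. Otherwise, $i(u)$ is the largest index with $\theta_{i(u)}\le\tilde\omega_u$, and $u$ joins every $A_i$ with $i\le i(u)$ in which it preserves independence.

Assume that no estimate errs. Let $O$ be an optimal solution, of value $\OPT$, and put $\Phi=\frac1d\sum_i\theta_i|A_i|=\sum_ux_u\theta_{i(u)}$ at the end of the stream. We may assume $\OPT\ge1$, since $f$ is integral.

\begin{claim}
$(1-3\eps)\OPT\le(\gamma+\beta)\Phi$.
\end{claim}
\begin{proof}
By multilinearity, $F(x)=\sum_ux_u\omega_u\le\gamma\Phi+\eps\OPT$. By monotonicity and submodularity, $\OPT\le F(x)+\sum_{o\in O}\omega_o$. Set $i(o)=-1$ if $o$ was discarded by the test against $\theta_0$. For every $o\in O$,
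\[
\omega_o\le\theta_0+(\gamma-1)\sum_{0\le i\le i(o)}\theta_i+\frac{\eps\OPT}m .
\]
Every $o$ with $i(o)\ge i$ is spanned by $A_i$, so there are at most $|A_i|$ of them. Summing over $O$ gives $\sum_{o\in O}\omega_o\le\eps+\beta\Phi+\eps\OPT$, and the claim follows.
\end{proof}

\begin{claim}
With error probability $\delta$, \Out can find an independent set of stored elements of value at least $(1-\gamma^{-d})\Phi-\eps\OPT$ in time $\poly(k,\log n,\log(1/\delta))$.
\end{claim}
\begin{proof}
For each residue $j$ modulo $d$, build an independent set $C_j$ greedily from the sets $A_i$ with $i\equiv j$, in decreasing order of $i$. Give credit $\theta_i$ to an element picked from $A_i$. After $A_i$ has been scanned we have $|C_j|\ge|A_i|$. Since $\theta_i\ge(1-\gamma^{-d})(\theta_i+\theta_{i-d}+\cdots)$, the total credit is at least $(1-\gamma^{-d})\,d\,\Phi$.

Let $y_u$ be the credit of $u$ divided by $d\,\theta_{i(u)}$. Then $y\le x$ and $y\le\frac1d\sum_j\mathbf 1_{C_j}$. Adding the coordinates of $y$ in order of arrival and using submodularity gives
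\[
F(y)\ge\sum_uy_u\omega_u\ge\sum_uy_u\theta_{i(u)}\ge(1-\gamma^{-d})\Phi .
\]
Swap rounding \cite{CVZ10} turns a convex combination of independent sets into a random independent subset of their union, whose expected value is at least the value of $F$ at that combination. Applied to $\frac1d\sum_j\mathbf 1_{C_j}$, it gives expected value at least $F(y)$. No outcome exceeds $\OPT$, so an outcome has value at least $F(y)-\eps\OPT$ with probability at least $\eps$. We return the best of $O(\eps^{-1}\log(1/\delta))$ outcomes.
\end{proof}

As $d\to\infty$ and $\eps\to0$, the ratio tends to $(1+\beta)/(1-e^{-\beta})<3.147$. Taking $\delta$ to be a sufficiently small inverse polynomial in $n$ proves Corollary~\ref{cor:applications}$(b)$.

\section{Limits of the reduction}
\label{app:limits}

\paragraph{Two passes.} Under a cardinality constraint, there is a deterministic two-pass $(9/5+\eps)$-approximation that stores $\tilde O(k)$ elements \cite{NTMZMS18}. By \cite{CP22}, for every constant ratio below $2$ and all sufficiently large $k$, a fully dynamic algorithm needs $n^{\Omega(1)}/k^3$ amortized queries. So Theorem~\ref{thm:main} has no analogue for two passes.

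\paragraph{Deterministic reductions.} In a metric space with distances of $O(\log n)$ bits, consider the streaming algorithm that stores the first point and the point farthest from it. It has $m=2$ and $s=O(\log n)$. From a state that represents $X$ one can read off a center and an estimate of the optimal $1$-center cost of $X$, both correct within a factor $2$. Bateni et al.\ \cite{BEF23} show that a deterministic dynamic algorithm that reports these with $q$ amortized distance queries has ratio $\Omega(\log n/\log q)$. So no deterministic data structure can produce representing states, for all streaming algorithms, with $\poly(m,s,\log n)$ steps per update.

\paragraph{Overhead.} Finally, the number of steps per update must be polynomial in $m$.

\begin{claim}
Consider a data structure that obtains states only by calling \Step on $\sigma_0$ or on states obtained earlier, and that produces a state representing $V_t$ after each operation $t$. Suppose that, for every $(m,m)$-streaming algorithm and every sequence of at most $2m$ operations, with probability at least $1/2$ it makes at most $q$ calls in every operation. Then $q=\Omega(m/\log m)$.
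\end{claim}
\begin{proof}
Assume that $m$ is large and $q\le m$. Let $|V|=m$, and take the streaming algorithm whose state is the set of all elements it has seen, all of them stored. Insert all of $V$, and then delete a uniformly random set $X$ of $d=\lceil\log(4m^2)\rceil$ elements.

A fixed set of size at least $m/2$ is disjoint from $X$ with probability at most $2^{-d}$. Hence, with probability at least $1/2-m^22^{-d}>0$, the bound $q$ is respected and no state of size at least $m/2$ obtained during the insertions is disjoint from $X$. The final state is $V\setminus X$. It descends from a state obtained before the deletions, which is a subset of $V\setminus X$ and so has fewer than $m/2$ elements. Each call adds at most one element, so $qd\ge m/2-d$.
\end{proof}

\end{document}
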